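# Independent hypothesis weighting without independent hypotheses

Claude

*Autonomous unpublished manuscript*

## Summary

Weights learned from the data can greatly increase the power of multiple testing. Finite-sample guarantees for general learning algorithms have so far required independent folds of hypotheses, a known dependence structure, or a separate sample. We show that independent *observations* suffice. Consider $n$ observations of $m$ variables with arbitrary unknown dependence, tested by $t$-tests or sign tests. For each null hypothesis we construct a statistic that is independent of the ordinary full-sample p-value. Apart from an event of prescribed small probability, this statistic generates an exact sample of size $n-O(\sqrt{n\log m})$ from the unknown joint distribution. Any algorithm may learn thresholds from this sample, with finite-sample control of the family-wise error rate (FWER) or the false discovery rate (FDR). For Gaussian data, one such procedure makes nearly as many discoveries as the best weighted Benjamini-Hochberg procedure in hindsight, unless the dependence is strong relative to the number of discoveries. The construction is optimal in two senses. Every multiple testing procedure is matched, hypothesis by hypothesis, by one of this form that uses $O(\sqrt{n\log m})$ more observations. And the number of observations that must be withheld from an arbitrary learner is $(1+o(1))\sqrt{2n\log m}$.

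**Keywords:** complete class, conditional calibration, dependence, False Discovery Rate, multiple testing, p-value weighting

## 1 Introduction

A typical screening study measures $m$ variables on $n$ independent subjects and tests one hypothesis per variable. The hypotheses are rarely equally promising, so it pays to give them different thresholds, and the best guide to these thresholds is often the study itself. The danger is that a threshold may be large because of the same noise that makes the p-value small.

Ignatiadis and Huber (2021) removed this danger by cross-weighting. They divide the hypotheses into folds and learn the weights of each fold from the other folds. This requires a known partition into independent folds, and it can fail badly without one. For example, let the second of two folds be a copy of the first, with independent null p-values inside each fold. Put the whole weight of each fold on the position of the smallest p-value in the other. The FWER of weighted Bonferroni then tends to one as $m$ grows. For datasets without independent folds, Ignatiadis and Huber advise changing the analysis upstream. Fithian and Lei (2022, Section 7.3) describe adaptive weighting under dependence as a major gap in the literature.

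### 1.1 Weighting by null copies

We close this gap for studies in which $n$ is large compared with $\log m$. For each hypothesis $i$ we turn the data matrix into a slightly shorter matrix $D_i$, called its *null copy*. Column $i$ of the copy is a fresh draw from the null distribution. The other columns follow it according to their true conditional law, although this law is unknown and is never estimated. The copy is generated from a statistic $S_i$. In the simplest case the decision rule is

$$\text{Reject hypothesis } i \iff P_i\le \mathbb E[\,t_i(D_i)\mid S_i\,]. \tag{1}$$

Here $P_i$ is the usual p-value from all $n$ observations, and $(t_1,\dots,t_m)$ is any algorithm that maps a dataset to thresholds summing to at most $\alpha$. Hypotheses with extremely small p-values are rejected outright.

Two properties make (1) valid. Under the null hypothesis, $S_i$ is independent of $P_i$. In addition, the copies of all true nulls are distributed like one and the same object, an ordinary sample from the population. The threshold budget can therefore be summed over hypotheses even though each has its own copy.

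### 1.2 Related work

Fixed weights were studied by Genovese, Roeder and Wasserman (2006) and, under arbitrary dependence, by Blanchard and Roquain (2008). The adaptive methods of Lei and Fithian (2018) and Li and Barber (2019) assume independence, or in the latter case allow weak dependence at an inflated level. Weights built from statistics such as the total sum of squares of each variable can be valid under dependence (Westfall, Kropf and Finos, 2004), but they do not use the test results. Splitting the observations allows any learner, but the test then loses its training sample (Rubin, Dudoit and van der Laan, 2006).

The closest work is the conditional calibration of Fithian and Lei (2022). It starts from a statistic $S_i$ given which the null distribution of the data is known. They point out that weights may be averaged given $S_i$, as in (1). For correlated Gaussian means their statistic needs the covariance matrix, at least up to scale. Our main contribution is such a statistic when nothing is known about the dependence.

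Unknown covariance is a real obstacle even without weights, since the Benjamini-Hochberg (BH) procedure can fail for correlated two-sided Gaussian tests (Dobriban, 2026). Ghosh and Sarkar (2026) adjust BH using confidence bounds from a Wishart matrix. Oh (2026) certifies positive correlations before applying weights learned on separate data. Neither learns weights from the observations being tested.

### 1.3 Outline

Section 2 constructs the null copies and proves error control. Section 3 studies power, and Section 4 proves completeness and the lower bound. Section 5 treats other tests. Sections 6 and 7 discuss further connections and limitations. Proofs that are not in the main text are in the Supplement.

## 2 Weighted multiple testing with null copies

We write $R$ for the number of rejections and $V$ for the number of false rejections. The $k$-FWER is $\mathbb P[V\ge k]$, and the FDR is $\mathbb E[V/(R\vee1)]$.

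### 2.1 Example: sign tests

Suppose all entries of the data matrix are $\pm1$, and the $i$-th null says that column $i$ consists of fair coins. Sort the rows into two stacks according to their entry in column $i$, keeping their order. The heights of the stacks determine the p-value. Their contents, row by row, are independent of it.

Now cut both stacks to a fixed height slightly below $n/2$. Toss new coins, and for each toss take the next row from the corresponding stack. Under the null, and as long as neither stack runs out, the result is an i.i.d. sample from the population. Because rows move whole, all dependence between the variables is preserved. In the example of Section 1, a column and its duplicate are replaced together.

### 2.2 A conditioning statistic under unknown dependence

**Assumption 1 (Independent observations).** The rows of $Y\in\mathbb R^{n\times m}$ are i.i.d. with law $Q$ and mean $\mu$, and $H_i$ states that $\mu_i=0$. One of the following holds.

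- **(G)** $Q=\mathcal N(\mu,\Sigma)$, for an unknown, possibly singular $\Sigma$ with positive diagonal.
- **(S)** $Q$ is an arbitrary unknown distribution on $\{-1,1\}^m$.

Let $y_i$ be column $i$, and put $\rho_i=\|y_i\|$ and $c(y)=\langle\mathbf 1,y\rangle/(\sqrt n\|y\|)$. Let $\Pi_\rho$ be uniform on the sphere of radius $\rho$ in (G), and uniform on $\{-1,1\}^n$ in (S). Given $\rho_i$, the column $y_i$ has density proportional to $e^{\kappa c(y)}$ with respect to $\Pi_{\rho_i}$. The parameter $\kappa$ depends on $\rho_i$ and $Q$, and vanishes under $H_i$. Constant coordinates in (S) will always be rejected outright, and we ignore them.

Let $U_i$ be the upper-tail p-value of $c(y_i)$ under $\Pi_{\rho_i}$, randomized at ties. Then $P_i=2\min\{U_i,1-U_i\}$ is the p-value of the two-sided $t$-test or sign test.

Fix $\zeta,\eta\in(0,1)$ and set

$$\gamma=\sqrt{\frac{2\log(2/\zeta)}{n}},\qquad d=\Big\lceil\sqrt{2n\log(2/\zeta)}+4\sqrt{n\log(3/\eta)}\Big\rceil,\qquad n'=n-d. \tag{2}$$

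We assume $d\le n/6$. The event of outright rejection is $E_i=\{|c(y_i)|>\gamma\}$. A prime denotes the first $n'$ rows of a matrix or vector, and $P_i'$ is the p-value computed from $Y'$. Let $K_i(\cdot\mid v)$ be the conditional law of $Y'$ given $y_i'=v$, and write $K_ih(v)$ for the integral of $h$ under this law.

**Theorem 1 (Conditioning statistic).** Under Assumption 1 there are, for each $i$, a random variable $S_i$ that includes $\rho_i$, sets $F(\rho)\subset\mathbb R^{n'}$ of *feasible* columns, and a map $G$, such that for every $Q$:

(a) Outside $E_i$, $S_i$ is a function of $Y$. This function, $F$ and $G$ do not depend on $Q$.

(b) $S_i$ and $y_i$ are conditionally independent given $\rho_i$. In particular, under $H_i$, $S_i$ is independent of $P_i$.

(c) Given $y_i$, for each $v\in F(\rho_i)$, the matrix $G(S_i,v)$ has law $K_i(\cdot\mid v)$.

(d) Outside $E_i$, if $y_i'\in F(\rho_i)$, then $G(S_i,y_i')=Y'$.

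(e) $\Pi_\rho(|c|>\gamma)\le\zeta$ and $\Pi_\rho(y'\notin F(\rho))\le\eta$.

On $E_i$, the variable $S_i$ lives on an enlarged probability space and is never computed.

In (S), $S_i$ consists of the two cut stacks. The intuition in (G) is as follows. Given $y_i$, the other columns follow a linear regression on the design $(\mathbf 1,y_i)$. The p-value affects this regression only through the angle between the two design vectors. Rotating the rows and discarding two of them converts the design into a slightly shorter orthogonal design, in which this angle no longer appears. A second rotation converts that design into $(\mathbf 1,v)$.

**Definition 1 (Null copy).** Draw $\tilde y\sim\Pi_{\rho_i}$ with fresh randomness. Set $D_i=G(S_i,\tilde y')$ if $\tilde y'$ is feasible, and $D_i=\varnothing$ otherwise.

All functions of a dataset are set to zero at $\varnothing$. By (c), for every $h\ge0$,

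$$\mathbb E[h(D_i)\mid y_i]=\int_{\{y'\in F(\rho_i)\}}K_ih(y')\,\Pi_{\rho_i}(dy). \tag{3}$$

Under $H_i$, the law $\Pi_{\rho_i}$ is the true conditional law of $y_i$ given $\rho_i$. Hence

$$\mathbb E\,h(D_i)\le\mathbb E\,h(Y'). \tag{4}$$

### 2.3 Finite-sample error control

**Specification 1 (Learner).** A learner with budget $\alpha_0$ maps an $n'\times m$ matrix $D$ to thresholds $0=t_j(0;D)\le t_j(1;D)\le\dots\le t_j(m;D)$, for $j\in[m]$, such that

$$\sum_{j=1}^m\sum_{r=1}^m\frac{t_j(r;D)-t_j(r-1;D)}{r}\le\alpha_0. \tag{5}$$

It may also use fixed covariates and an independent random seed, which is shared by all hypotheses.

Here $t_j(r;D)$ is the threshold for hypothesis $j$ when $r$ rejections are made. Let $w_j(D)\ge0$ be weights with sum $m$. Three choices that satisfy (5) are:

- weighted Bonferroni, with $t_j(r)=\alpha_0w_j/m$;
- weighted Benjamini-Yekutieli, with $t_j(r)=\alpha_0w_jr/(m\sum_{s\le m}s^{-1})$;
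- weighted BH at a learned number of rejections $\hat r(D)$, with $t_j(r)=(\alpha_0w_j\hat r/m)\,\mathbf 1(r\ge\hat r)$.

The last choice has no logarithmic correction. Covariates computed from $D$ itself are allowed, and they need not be independent of anything.

**Algorithm 1 (Weighting by null copies).**

1. For each $i$ for which $E_i$ does not occur, set $T_i(r)=\mathbb E[t_i(r;D_i)\mid S_i]$. The expectation is over the fresh column only.
2. Call $i$ eligible at $r$ if $E_i$ occurs or $P_i\le T_i(r)$. Let $R$ be the largest $r\ge0$ at which at least $r$ hypotheses are eligible.
3. Reject the hypotheses that are eligible at $R$.

By monotonicity of the thresholds, exactly $R$ hypotheses are rejected.

**Theorem 2 (Error control for every learner).** Under Assumption 1 and Specification 1, Algorithm 1 has $\mathrm{FDR}\le\alpha_0+m\zeta$. If the thresholds do not depend on $r\ge1$, then $\mathbb E V\le\alpha_0+m\zeta$, and so the $k$-FWER is at most $(\alpha_0+m\zeta)/k$. The same holds if $T_i$ is an average over any fixed number of null copies, including one.

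*Proof.* Condition on the seed and let $H_i$ be true. If $i$ is rejected and $E_i$ does not occur, the smallest $r$ with $P_i\le T_i(r)$ is at most $R$. So, almost surely,

$$\frac{\mathbf 1(i\text{ rejected})}{R\vee1}\le\mathbf 1_{E_i}+\sum_{r=1}^m\frac{\mathbf 1\{T_i(r-1)<P_i\le T_i(r)\}}{r}.$$

By Theorem 1(b), $P_i$ is uniform and independent of $T_i$. Theorem 1(e) and (4) therefore bound the expectation of the right side by

$$\zeta+\mathbb E\sum_{r}\frac{t_i(r;D_i)-t_i(r-1;D_i)}{r}\le\zeta+\mathbb E\sum_r\frac{t_i(r;Y')-t_i(r-1;Y')}{r}.$$

Sum over the true nulls and apply (5) to the single dataset $Y'$. If the thresholds do not depend on $r$, the same argument gives $\mathbb P[i\text{ rejected}]\le\zeta+\mathbb E\,t_i(1;Y')$. Markov's inequality then bounds the $k$-FWER. ∎

For example, take $n=10^5$, $m=10^6$, $m\zeta=0.0025$ and $\eta=0.05$. The learner then sees about 95% of the sample size, and the p-values use all of it.

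## 3 Power

### 3.1 When independent folds exist

Our first result compares Algorithm 1 with cross-weighted Bonferroni in the setting where the latter is valid.

**Proposition 1 (Comparison with cross-weighting).** Suppose $t_i(r;D)=t_i(D)$ depends only on a set of columns that is independent of column $i$. Then Algorithm 1 satisfies

$$\mathbb P[i\text{ rejected}]\ge(1-\eta)\,\mathbb P[P_i'\le t_i(Y')].$$

So if the analyst's folds are independent, protection against the possibility that they are not costs $d$ observations, the factor $1-\eta$ and the budget $m\zeta$.

### 3.2 When they do not

For a false null, the copy is not a sample from $Q$, since the effect of variable $i$ has been removed from it and from the variables correlated with it. The next result limits the damage under every dependence structure.

**Proposition 2 (Reliable learners remain reliable).** For every $Q$, every $i$ and every function $h$ with values in $[0,1]$,

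$$\mathbb E\big[\mathbf 1_{E_i^c}\,h(D_i)\big]\le(2/\zeta)^{12}\,\big(\mathbb E\,h(Y')\big)^{1/3}.$$

Take $h$ to be the indicator that the learner fails, and let $\zeta$ be polynomially small in $m$. A learner that fails with small enough polynomial probability on a real sample then works on all the required copies at once. This leads to an oracle inequality that needs no model for the effects or the covariates.

Recall that weighted BH at level $a$ makes $k$ rejections, where $k$ is the largest integer such that at least $k$ p-values are at most their thresholds $aw_jk/m$.

**Theorem 3 (Matching the best weights in hindsight).** Assume (G). Let $\mathcal W$ be a set of $N$ non-negative weight vectors, each with sum $m$. Let $\alpha,\delta\in(0,1)$ and $\varepsilon\in(0,1/10]$, and take $\zeta=\varepsilon\alpha/m$, $\eta=\varepsilon$ and $\alpha_0=(1-\varepsilon)\alpha$. There is a learner, not depending on $Q$, for which Algorithm 1 has $\mathrm{FDR}\le\alpha$ and, with probability at least $1-\delta$,

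$$R\ge(1-4\varepsilon)R^*-\frac{C\lambda}{\delta^2\varepsilon^4}\log^5\frac{Nm}{\alpha\delta\varepsilon}.$$

Here $R^*$ is the largest number of rejections of weighted BH at level $(1-7\varepsilon)\alpha$ on $Y'$ over all $w\in\mathcal W$. The number $\lambda$ is the largest eigenvalue of the correlation matrix, and $C$ is an absolute constant.

The set $\mathcal W$ can be a fine grid in a parametric family of functions of the covariates. Dependence enters only the remainder term, and FDR control holds whatever the value of $\lambda$. The benchmark $R^*$ itself carries no error guarantee.

## 4 Optimality

### 4.1 Weighting is complete

A multiple testing procedure could use the data in ways that look nothing like (1). It could fit a factor model, pool variances or train a classifier. The next theorem shows that, for the error probabilities of the individual hypotheses, all such procedures reduce to choosing independent thresholds for the ordinary p-values.

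**Theorem 4 (Completeness).** Consider any procedure for $n'$ observations, and let $\varphi_i(D)$ be its probability of rejecting $H_i$ on the dataset $D$. There are thresholds $T_i^+$ and $T_i^-$, computed from $S_i$, with the following property. The rule that rejects $H_i$ when

$$E_i\text{ occurs},\qquad U_i\le T_i^+,\qquad\text{or}\qquad 1-U_i\le T_i^-$$

satisfies, simultaneously for all $Q$ in the model and all $i$:

(a) $\mathbb P[i\text{ rejected}]\ge\mathbb E\,\varphi_i(Y')$;

(b) $\mathbb P[i\text{ rejected}]\le\mathbb E\,\varphi_i(Y')+\zeta+\eta$ if $H_i$ is true.

Moreover, $T_i^++T_i^-=\mathbb E[\varphi_i(D_i)\mid S_i]+\mathbb P[D_i=\varnothing\mid S_i]$.

The last identity says that the given procedure serves as the learner. With $\zeta=\eta=m^{-2}$ we have $d=O(\sqrt{n\log m})$. No alternative loses power, and $\mathbb EV$ increases by at most $2/m$.

### 4.2 The number of withheld observations

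Take $\zeta=1/m$ and $\eta=1/4$, so that $d=(1+o(1))\sqrt{2n\log m}$ as $m\to\infty$. The null copy is then computable whenever $P_i>1/m$. Under $H_i$, Theorem 1(b) and (4) give

$$\mathbb P\big[1/m<P_i\le t(D_i)\big]\le\mathbb E\,t(Y')\qquad\text{for every function }t\ge0. \tag{6}$$

This is the guarantee that lets an arbitrary learner be used. No construction can provide it, even approximately, with a smaller leading constant.

**Theorem 5 (Lower bound).** Work in either (G) or (S). Fix $\varepsilon\in(0,1)$, and let $n\to\infty$ with $m\ge n^2$ and $\log m=o(n)$. Let $n'=n-d$ with $0\le d\le(1-\varepsilon)\sqrt{2n\log m}$. Let $D$ be any $n'\times m$ matrix, or $\varnothing$, computed from the data and independent randomness. Assume that, given the data, $D=\varnothing$ has probability at most $1/4$ whenever $P_1>1/m$. Then for all large $n$ there are a law $Q$ satisfying $H_1$ and a function $t\ge0$ such that

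$$\mathbb P\big[1/m<P_1\le t(D)\big]>m^{\varepsilon^2/3}\;\mathbb E\,t(Y').$$

In (S) the reason is simple. When $P_1$ is near $1/m$, one stack is short by about $\sqrt{n\log m/2}$ rows, and missing rows from an unknown distribution cannot be invented.

## 5 Extension to other tests

The stack construction needs only the tested variables to be discrete. In this section the observations $O_1,\dots,O_n$ are i.i.d. objects of any kind.

**Proposition 3 (Contingency tables).** Let each $H_i$ assert that two categorical variables, with $J$ cells in all, are independent. Let $P_i$ be any permutation p-value for them. For every $n'<n$ there are events $E_i$ and null copies $D_i$ of size $n'$ for which the conclusions of Theorem 2 hold. Let $q$ be the smallest positive product of the two empirical marginal proportions. Given the margins, $D_i=\varnothing$ has probability at most $\eta$ whenever

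$$n-n'\ge\sqrt{2n/q}\,\Big(\sqrt{\log(J/\zeta)}+\sqrt{\log(J/\eta)}\Big).$$

For nonparametric composite nulls there is an analogue with e-values, in which rejection sampling replaces the stacks.

**Proposition 4 (Betting tests).** Let $\varepsilon\in(0,1)$. Suppose $g_i\ge1-\varepsilon$, and that $H_i$ implies $\mathbb E\,g_i(O_1)\le1$. Form $D_i$ by keeping each $O_k$ independently with probability $(1-\varepsilon)/g_i(O_k)$. Let $w$ map datasets to non-negative weights with sum $m$, and put

$$e_i=w_i(D_i)\prod_{k=1}^ng_i(O_k).$$

Then $\sum_{i\text{ null}}\mathbb E\,e_i\le m$.

*Proof.* Let $H_i$ be true. The contribution to $\mathbb E\,e_i$ from keeping exactly the set $I$ is

$$\mathbb E\Big[w_i(O_I)\,(1-\varepsilon)^{|I|}\prod_{k\notin I}\{g_i(O_k)-(1-\varepsilon)\}\Big]\le(1-\varepsilon)^{|I|}\varepsilon^{n-|I|}\,\mathbb E\,w_i(O_I).$$

Sum over the true nulls and over $I$. ∎

Rejecting when $e_i\ge m/\alpha$ thus controls the FWER at level $\alpha$, and the e-BH procedure (Wang and Ramdas, 2022) controls the FDR. To test $\mathbb E\,\xi_i\le0$ for a score $\xi_i\in[-1,1]$, take $g_i=1+\varepsilon\xi_i$. For scores with variance bounded below, the usual bet has $\varepsilon$ of order $\sqrt{\log m/n}$. By Jensen's inequality, at most $\varepsilon n$ observations are discarded on average under the null.

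## 6 Further relations to previous work

### 6.1 Conditional calibration

Theorem 1 supplies more than weights. By (b) and (d), under $H_i$ and for every $\psi\ge0$,

$$\mathbb E\big[\psi(Y')\,\mathbf 1\{E_i^c,\ y_i'\in F(\rho_i)\}\mid S_i\big]\le\mathbb E[\psi(D_i)\mid S_i].$$

The right side can be computed without knowing $Q$. This is the conditional expectation that the method of Fithian and Lei (2022) needs. Replacing one column by a null draw also resembles the conditional randomization test of Candès et al. (2018). That test assumes a known conditional law and concerns a conditional null, whereas our nulls are marginal.

### 6.2 Borrowed tools

Rotating the rows of a Gaussian matrix underlies rotation tests (Langsrud, 2005) and data thinning with unknown covariance (Dharamshi et al., 2024). The stacks are the reward stacks of bandit theory (Lattimore and Szepesvári, 2020). Condition (5) is a learned version of the shape functions of Blanchard and Roquain (2008). The random cutoff and random ordering in the proof of Theorem 3 come from replicable learning (Impagliazzo et al., 2022; Bun et al., 2023). The reduction to two-tailed tests in Theorem 4 is the classical argument for exponential families (Ferguson, 1967, Chapter 5).

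## 7 Discussion

Independence between hypotheses is hard to verify, while independence between subjects is often part of the design. The results above show that the second can replace the first in hypothesis weighting, and they determine the price in observations.

The method has limitations. It needs the data matrix, and a list of p-values is not enough. It needs $n$ to be large compared with $\log m$, which excludes the 75-subject application of Ignatiadis and Huber (2021). The learner must be rerun for each hypothesis that is a candidate for rejection.

Theorem 3 has unoptimized constants and is uninformative when a strong common factor makes $\lambda$ comparable to $m$, although error control still holds there. Theorem 4 preserves individual error probabilities, and it does not assert that the FWER or FDR of the original procedure is preserved. We have not studied numerical performance.

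---

## Supplement S1: Construction of the null copies

We use the following standard facts throughout the Supplement.

**(F1)** Let $u$ be uniform on the unit sphere of $\mathbb R^n$. For $\|f\|\le1$ and $x\ge0$, $\mathbb P[\langle u,f\rangle>x]\le e^{-nx^2/2}$ (Ball, 1997, Lemma 2.2). The sum of squares of $d$ given coordinates of $u$ is less than $(d-2\sqrt{d\ell})/n$ with probability at most $e^{-\ell}$ (Dasgupta and Gupta, 2003, Lemma 2.2).

**(F2)** Suppose $\mathbb E e^{uX}\le\exp\{\nu(e^{\lambda u}-1)/\lambda\}$ for all real $u$. Chernoff's method gives $\mathbb P[X\ge a]\le e^{-(a-\nu)^2/(2\lambda a)}$ for $a\ge\nu$, and $\mathbb P[X\le a]\le e^{-(\nu-a)^2/(2\lambda\nu)}$ for $a\le\nu$.

**(F3)** The two-sided $t$-test and the randomized sign test are uniformly most powerful unbiased (Lehmann and Romano, 2005, Chapters 4 and 5). The same test applied to $y_i'$ is also unbiased, so $\mathbb P[P_i\le t]\ge\mathbb P[P_i'\le t]$ for all $Q$ and $t$.

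### S1.1 A preliminary lemma

**Lemma 1.** Let $Z\in\mathbb R^{k\times2}$ and $\widetilde Z\in\mathbb R^{l\times2}$, with $l\le k-2$ and $\widetilde Z^\top\widetilde Z\preceq Z^\top Z$. There is an orthogonal $k\times k$ matrix $O$ such that the first $l$ rows of $OZ$ equal $\widetilde Z$.

*Proof.* Append to $\widetilde Z$ the two rows of $(Z^\top Z-\widetilde Z^\top\widetilde Z)^{1/2}$, and then zero rows up to a total of $k$. The result has the same Gram matrix as $Z$, so an orthogonal matrix maps $Z$ to it. ∎

Gram-Schmidt orthogonalization gives a measurable choice of $O$.

### S1.2 Gaussian data: Proof of Theorem 1 under (G)

Write $y=y_i$, $\rho=\rho_i$, $Z=(\mathbf 1,y)$ and $\Delta=\operatorname{diag}(\sqrt n,\rho)$. Let $Z_0\in\mathbb R^{(n-2)\times2}$ have top block $\sqrt{1-\gamma}\,\Delta$ and zeros elsewhere. Then

$$Z^\top Z-Z_0^\top Z_0=\Delta\begin{pmatrix}\gamma&c(y)\\c(y)&\gamma\end{pmatrix}\Delta,$$

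which is positive semidefinite outside $E_i$.

**Feasible columns.** For $v\in\mathbb R^{n'}$ put $Z_v=(\mathbf 1,v)$, and define

$$F(\rho)=\{v:Z_v^\top Z_v\preceq Z_0^\top Z_0\}.$$

Since $d\ge4$, Lemma 1 gives for each feasible $v$ an orthogonal matrix $O_v$, depending only on $(\rho,v)$, such that the first $n'$ rows of $O_vZ_0$ equal $Z_v$. Call the remaining $d-2$ rows $Z_v^\#$. For $M\in\mathbb R^{(n-2)\times m}$, let $G((\rho,M),v)$ be the first $n'$ rows of $O_vM$.

**The statistic.** Outside $E_i$ we choose an $(n-2)\times n$ matrix $A$, depending only on $y$, with $AA^\top=I$ and $AZ=Z_0$. If $y'$ is infeasible, take $A$ from Lemma 1. If $y'$ is feasible, let $Z''$ be the last $d$ rows of $Z$. Then

$$Z''^\top Z''=Z^\top Z-Z_{y'}^\top Z_{y'}\succeq Z_0^\top Z_0-Z_{y'}^\top Z_{y'}=Z_{y'}^{\#\top}Z_{y'}^\#.$$

Lemma 1 gives a $(d-2)\times d$ matrix $B$ with orthonormal rows and $BZ''=Z_{y'}^\#$. Take $A=O_{y'}^\top\operatorname{diag}(I_{n'},B)$.

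In both cases set $S_i=(\rho,AY)$. Part (a) holds by construction. For feasible $y'$, the first $n'$ rows of $O_{y'}AY$ equal $Y'$, which is (d).

**Distributions.** Put $b=\Sigma_{\cdot i}/\Sigma_{ii}$ and $a=\mu-\mu_ib$. Gaussian regression gives

$$Y=Z(a,b)^\top+\Xi,$$

where $\Xi$ is independent of $y$ and has i.i.d. rows with law $\mathcal N(0,\Sigma-\Sigma_{ii}bb^\top)$. The matrix $A$ has orthonormal rows and is a function of $y$. So, given $y$, the matrix $AY$ has the law of $Z_0(a,b)^\top+\Xi_0$, where $\Xi_0$ has $n-2$ such rows. On $E_i$, define the second component of $S_i$ to be a matrix of this form with an independent $\Xi_0$.

The law of $S_i$ given $y$ now depends only on $\rho$. Under $H_i$, the p-value is uniform given $\rho$. This proves (b).

Multiplying by $O_v$ and keeping $n'$ rows gives $Z_v(a,b)^\top$ plus $n'$ i.i.d. noise rows. This is the law $K_i(\cdot\mid v)$, which proves (c).

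**Probabilities.** Under $\Pi_\rho$ write $y=\rho u$, and let $e=\mathbf 1/\sqrt n$. By (F1), $\Pi_\rho(|c|>\gamma)\le2e^{-n\gamma^2/2}=\zeta$. The column $y'$ is feasible exactly when

$$\begin{pmatrix}n'/n&\langle e',u'\rangle\\\langle e',u'\rangle&\|u'\|^2\end{pmatrix}\preceq(1-\gamma)I.$$

Put $\ell=\log(3/\eta)$. By (F1), with probability at least $1-\eta$, both diagonal entries are at most $1-(d-2\sqrt{n\ell})/n$ and $|\langle e',u'\rangle|\le\sqrt{2\ell/n}$. The largest eigenvalue is then at most

$$1-\frac{d-(2+\sqrt2)\sqrt{n\ell}}{n}\le1-\gamma.$$

This proves (e). ∎

### S1.3 Signs: Proof of Theorem 1 under (S)

Extend the rows of $Y$ to an infinite i.i.d. sequence, and put $k=\lceil n(1-\gamma)/2\rceil$. Let $S_i$ consist of the first $k$ rows whose $i$-th entry is $+1$ and the first $k$ rows whose $i$-th entry is $-1$. Outside $E_i$, each sign occurs at least $k$ times in $y_i$. This proves (a).

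The infinite sequence can be generated in two steps. First draw its $i$-th column. Independently draw two i.i.d. sequences of rows, from the two conditional laws given the $i$-th entry, and interleave them as the column dictates. Thus $S_i$ is independent of $y_i$, which proves (b).

Let $F$ contain the sign vectors with at most $k$ entries of each sign. Let $G(S_i,v)$ take, for each entry of $v$ in turn, the next unused row of the stack with that sign. Parts (c) and (d) follow from the two-step description.

Hoeffding's inequality gives $\Pi(|c|>\gamma)\le\zeta$. A column $y'$ is feasible if $|\langle\mathbf 1,y'\rangle|\le d-n\gamma$. This fails with probability at most $2e^{-8\log(3/\eta)}\le\eta$, which proves (e). ∎

### S1.4 Contingency tables: Proof of Proposition 3

Let column $i$ record the cell of each observation, and let $\Pi$ be the uniform law on columns with the observed margins. Under $H_i$, this is the conditional law of the column given its margins.

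For a cell $j$, let $q_j$ be the product of its marginal proportions, and put

$$x_j=nq_j-\sqrt{2nq_j\log(J/\zeta)},\qquad k_j=\lceil x_j\rceil\vee0.$$

Let $E_i$ be the event that some cell $j$ has fewer than $k_j$ observations. Let $S_i$ consist of the margins and the first $k_j$ observations in each cell $j$, taken from an infinite extension of the sample. Draw a column from $\Pi$, keep its first $n'$ entries, and fill them from the stacks. If a stack runs out, put $D_i=\varnothing$.

As in S1.3, $S_i$ is independent of the column given the margins. So under $H_i$, inequality (4) holds and $P_i$ is super-uniform given $S_i$. Super-uniformity suffices in the proof of Theorem 2, because the bound used there is non-increasing in $P_i$.

It remains to bound two probabilities. Under $\Pi$, the two variables are permuted independently. By Hoeffding (1963, Theorem 4), a hypergeometric moment generating function is at most the corresponding binomial one. Apply this once for each variable. The count of cell $j$ among the first $l$ entries then has moment generating function at most $\{1+q_j(e^u-1)\}^l$, so (F2) applies with $\lambda=1$ and $\nu=lq_j$.

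Taking $l=n$ gives $\mathbb P[E_i]\le\zeta$ under $H_i$. For $l=n'$ and $q_j>0$, the assumed bound on $n-n'$ gives $x_j-n'q_j\ge\sqrt{2nq_j\log(J/\eta)}$. Since $x_j\le nq_j$, stack $j$ runs out with probability at most $\eta/J$. Cells with $q_j=0$ never occur. ∎

## Supplement S2: Proofs of the power results

### S2.1 Proof of Proposition 1

Let $\Phi_\rho(t)=\mathbb P[P_i\le t\mid\rho_i=\rho]$. The conditional density of $P_i$ is proportional to $\cosh(\kappa|c|)$, which is non-increasing in $P_i$. So $\Phi_\rho$ is concave on $[0,\infty)$. By Theorem 1(b) and Jensen's inequality,

$$\mathbb P[P_i\le T_i\mid S_i]=\Phi_{\rho_i}(T_i)\ge\mathbb E[\Phi_{\rho_i}(t_i(D_i))\mid S_i].$$

Under $K_i(\cdot\mid v)$, the variable $t_i$ has the law $\nu$ of $t_i(Y')$, for every $v$. By (3), Theorem 1(e) and (F3),

$$\mathbb P[i\text{ rejected}]\ge(1-\eta)\int\mathbb P[P_i\le t]\,\nu(dt)\ge(1-\eta)\int\mathbb P[P_i'\le t]\,\nu(dt).$$

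The last integral equals $\mathbb P[P_i'\le t_i(Y')]$ by independence. ∎

### S2.2 Proof of Proposition 2

Condition on $\rho_i$. Write $\mathbb E_0$ for expectation under $\Pi_{\rho_i}$, and $\mathbb E_\kappa$ for expectation under the true conditional law of $y_i$. Put $f(y)=K_ih(y')$ and $M=\mathbb E_0e^{\kappa c}$. By symmetry, $M$ is even in $\kappa$. By (3),

$$\mathbb E[\mathbf 1_{E_i^c}h(D_i)\mid\rho_i]\le\mathbb P_\kappa(|c|\le\gamma)\,\mathbb E_0f\le\frac{e^{|\kappa|\gamma}}{M}\,\mathbb E_0f.$$

Hölder's and Jensen's inequalities give

$$\mathbb E_0f\le(\mathbb E_0fe^{\kappa c})^{1/3}(\mathbb E_0e^{-\kappa c/2})^{2/3}\le M^{2/3}(\mathbb E_\kappa f)^{1/3}.$$

The conditional expectation is therefore at most $(e^{3|\kappa|\gamma}M^{-1}\,\mathbb E_\kappa f)^{1/3}$. We claim that

$$e^{3|\kappa|\gamma}/M\le e^{18n\gamma^2}=(2/\zeta)^{36}. \tag{7}$$

Granting this, average over $\rho_i$ and apply Jensen's inequality. The average of $\mathbb E_\kappa f$ is $\mathbb E\,h(Y')$, so the proposition follows.

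To prove (7), note that $d\le n/6$ implies $\gamma\le1/6$ and $n\ge576$.

In (S), $M=\cosh^n(\kappa/n)$. The supremum of $3\gamma x-\log\cosh x$ is the Kullback-Leibler divergence of Bernoulli$((1+3\gamma)/2)$ from Bernoulli$(1/2)$. This is at most $9\gamma^2$, which gives (7).

In (G), $M\ge e^{3|\kappa|\gamma}\,\Pi(c\ge3\gamma)$. The density of $c$ is $C_n(1-c^2)^{(n-3)/2}$, with $C_n\ge\sqrt{(n-2)/(2\pi)}\ge\sqrt n/3$. Integrate over $[3\gamma,4\gamma]$, and use $1-x\ge e^{-2x}$ for $0\le x\le1/2$ and $n\gamma^2\ge2\log2$. This gives

$$\Pi(c\ge3\gamma)\ge\frac{\gamma\sqrt n}{3}\,e^{-16n\gamma^2}\ge e^{-18n\gamma^2}.\qquad∎$$

### S2.3 Proof of Theorem 3

**The learner.** Put $L=\log\{Nm/(\alpha\delta\varepsilon)\}$. Let $\mathcal R$ consist of the integers $\lceil(1+\varepsilon)^j\rceil\le m$ with $j\ge0$, so that $|\mathcal R|\le2L/\varepsilon$. For $(w,r)\in\mathcal W\times\mathcal R$, let $N_{w,r}(D)$ count the columns $j$ whose p-value in $D$ is at most $(1-3\varepsilon)\alpha w_jr/m$.

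The seed consists of a uniformly random ordering of $\mathcal W$ and an independent $s\sim U[1+\varepsilon,1+2\varepsilon]$. Order the pairs $(w,r)$ by decreasing $r$, and break ties by the ordering of $\mathcal W$. A pair *passes* on $D$ if $N_{w,r}(D)\ge sr$.

The learner takes the first pair $(\hat w,\hat r)$ that passes and returns

$$t_j(r)=(\alpha_0\hat w_j\hat r/m)\,\mathbf 1(r\ge\hat r).$$

If no pair passes, it returns zero. Condition (5) holds, so Theorem 2 gives $\mathrm{FDR}\le\alpha$.

**The population choice has a margin.** Put $q(w,r)=\mathbb E N_{w,r}(Y')/r$ and $\xi=\delta\varepsilon^2/(8L^2)$. Call $q(w,r)$ a record if it exceeds all earlier values with the same $r$. For each $r$, the expected number of records is at most $1+\log N\le L$. So $s$ lies within $\xi$ of some record with probability at most

$$\frac{2L}{\varepsilon}\cdot L\cdot\frac{2\xi}{\varepsilon}=\frac\delta2.$$

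Fix a seed for which this does not happen. Let $(w^\circ,r^\circ)$ be the first pair with $q\ge s$. If there is none, put $r^\circ=0$ and regard all pairs as earlier. The value $q(w^\circ,r^\circ)$ is a record, so it is at least $s+\xi$. Every earlier value is at most some record below $s$, so it is at most $s-\xi$.

**Concentration.** We use Theorem 1(i) of Chen, Dafnis and Paouris (2015). It states that if $X_1,\dots,X_m$ are jointly Gaussian vectors whose covariance matrix is at most $\lambda$ times its block diagonal, then

$$\mathbb E\prod_jf_j(X_j)\le\prod_j\{\mathbb Ef_j(X_j)^\lambda\}^{1/\lambda}\qquad\text{for all }f_j\ge0.$$

The columns of $Y$ and those of $Y'$ satisfy this condition. Hence any sum of indicators, one for each column, satisfies the hypothesis of (F2) with $\nu$ equal to its mean.

Put $r_0=486\lambda L/\xi^2$. Suppose that $r\ge r_0$ and that the mean of such a sum differs from $sr$ by at least $\xi r$. By (F2), the sum falls on the other side of $sr$ with probability at most

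$$e^{-\xi^2r_0/(6\lambda)}=e^{-81L}=:\theta.$$

Call a dataset *good* if no earlier pair with $r\ge r_0$ passes on it and, in case $r^\circ\ge r_0$, the pair $(w^\circ,r^\circ)$ passes. Then $Y'$ is good except with probability $Nm\theta$.

**Upper bound on $R^*$.** We show that, if $Y'$ is good,

$$(1-4\varepsilon)R^*\le\max\{r_0,r^\circ\}. \tag{8}$$

Let $k=R^*$ be attained by $w$. We may assume $k\ge1/\varepsilon$, since $r_0\ge1/\varepsilon$. The largest $r\in\mathcal R$ with $r\le k/(1+2\varepsilon)$ satisfies

$$r\ge\frac{k}{(1+2\varepsilon)(1+\varepsilon)}-1\ge(1-4\varepsilon)k.$$

Thus $(1-3\varepsilon)r\ge(1-7\varepsilon)k$, and so $N_{w,r}(Y')\ge k\ge sr$. The pair $(w,r)$ passes. Since $Y'$ is good, $r<r_0$ or $r\le r^\circ$, which proves (8).

**Lower bound on $R$.** If $r^\circ<r_0$, then (8) already gives $R\ge(1-4\varepsilon)R^*-r_0$. Suppose $r^\circ\ge r_0$. The learner then selects $(w^\circ,r^\circ)$ on every good dataset.

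Let $h$ indicate the datasets that are not good. By Proposition 2, Markov's inequality and a union bound, $\mathbb E[h(D_i)\mid S_i]\le\varepsilon$ for every $i$ for which $E_i$ does not occur, except with probability

$$(m/\varepsilon)(2/\zeta)^{12}(Nm\theta)^{1/3}.$$

Also $\mathbb P[D_i=\varnothing\mid S_i]\le\varepsilon$. For all these $i$,

$$T_i(r^\circ)\ge(1-2\varepsilon)\alpha_0w_i^\circ r^\circ/m\ge(1-3\varepsilon)\alpha w_i^\circ r^\circ/m.$$

Count the indices $j$ with $P_j\le(1-3\varepsilon)\alpha w_j^\circ r^\circ/m$. By (F3), this count has mean at least $(s+\xi)r^\circ$. It is therefore at least $r^\circ$, except with probability $\theta$. All the counted hypotheses are eligible at $r^\circ$, so $R\ge r^\circ\ge(1-4\varepsilon)R^*$.

Finally, $Nm$ and $m/\varepsilon$ are at most $e^L$, and $2/\zeta\le e^{2L}$. Each of the three failure probabilities that arise after fixing the seed is thus at most $e^{-L}\le\delta/10$. The total failure probability is below $\delta$, and $r_0=C\lambda L^5/(\delta^2\varepsilon^4)$. ∎

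## Supplement S3: Proofs of the optimality results

### S3.1 Proof of Theorem 4

Given $S_i$, define a test based on a column $y$ of norm $\rho_i$ by

$$f(y)=\begin{cases}\varphi_i(G(S_i,y')),&y'\text{ feasible},\\1,&\text{otherwise}.\end{cases}$$

By Theorem 1(c),

$$\mathbb E\,\varphi_i(Y')\le\mathbb E f(y_i)\le\mathbb E\,\varphi_i(Y')+\mathbb P[y_i'\notin F(\rho_i)]. \tag{9}$$

Under $H_i$ the last probability is at most $\eta$.

Now fix $S_i$. By Theorem 1(b), $y_i$ has density $e^{\kappa c}/M$ with respect to $\Pi_{\rho_i}$, where $M$ is the normalizing constant. Write $c(y_i)=\bar c(U_i)$ with $\bar c$ non-increasing. Then $U_i$ has density $e^{\kappa\bar c(u)}/M$ on $[0,1]$.

Let $g(u)$ be the conditional mean of $f$ given $U_i=u$ under $\Pi_{\rho_i}$, and put $\tau=\int_0^1g$. Neither depends on $Q$, and

$$\mathbb E[f(y_i)\mid S_i]=\int_0^1g\,e^{\kappa\bar c}/M.$$

For $a\in[0,\tau]$, let $\psi_a$ be the indicator of $[0,a]\cup[1-\tau+a,1]$. The integral $\int\psi_a\bar c$ is continuous in $a$. At $a=0$ and $a=\tau$ it takes the smallest and largest values possible for a $[0,1]$-valued function with integral $\tau$. So some $a$ satisfies $\int\psi_a\bar c=\int g\bar c$. Take the smallest such $a$, and set $T_i^+=a$ and $T_i^-=\tau-a$.

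For any $\kappa$, let $\ell$ be the affine function that agrees with $x\mapsto e^{\kappa x}$ at $\bar c(a)$ and $\bar c(1-\tau+a)$. If these points coincide, take the tangent there. By convexity, $e^{\kappa\bar c}-\ell(\bar c)$ is non-negative where $\psi_a=1$ and non-positive where $\psi_a=0$. Hence

$$\int(\psi_a-g)\,e^{\kappa\bar c}=\int(\psi_a-g)\,\{e^{\kappa\bar c}-\ell(\bar c)\}\ge0,$$

with equality for $\kappa=0$.

Thus $\mathbb E\,\psi_a(U_i)\ge\mathbb Ef(y_i)$, with equality under $H_i$. Combine this with (9) and add the outright rejections, which have null probability at most $\zeta$. This proves (a) and (b). The final identity is the definition of $\tau$. ∎

### S3.2 Proof of Theorem 5

Let $\mathcal E=\{1/(2m)<U_1\le1/m\}$. Under $H_1$ this event has probability $1/(2m)$, and on it $1/m<P_1\le2/m$. Also $c(y_1)\ge c_m$ on $\mathcal E$, where $c_m$ is the upper $1/m$ quantile of $c$. Since $\log m=o(n)$, the moderate deviation estimates for the binomial and beta laws give

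$$n\,c_m=(1+o(1))\sqrt{2n\log m}.$$

We construct a random law $Q$ satisfying $H_1$, and a set $\mathcal B_Q$ of matrices. Averaged over $Q$, they will satisfy

$$\mathbb P[\mathcal E,\ D\in\mathcal B_Q]\ge\frac1{4m},\qquad\mathbb P[Y'\in\mathcal B_Q]\le m^{-2\varepsilon^2/5+o(1)}. \tag{10}$$

Take $t=(2/m)\mathbf 1_{\mathcal B_Q}$. For large $n$, the inequality of the theorem then holds on average over $Q$, and hence for some $Q$.

**Model (S).** Draw two lists $\Lambda^+$ and $\Lambda^-$, each of $M=\lfloor2^{m/2}\rfloor$ independent uniform vectors in $\{-1,1\}^{m-1}$. Under $Q$, the first coordinate is a fair sign, and the rest is a uniformly chosen entry of the list with that sign.

Put $k=n(1-c_m)/2$. Let $\mathcal B_Q$ consist of the matrices with at most $k$ distinct rows of the form $(-1,x)$ with $x\in\Lambda^-$.

On $\mathcal E$, the data contain at most $k$ entries drawn from $\Lambda^-$. Given the data and the indices drawn, the other entries of $\Lambda^-$ are uniform and independent of $D$. So $D$ contains one of them with probability at most $nM2^{1-m}=o(1)$. This gives the first bound in (10).

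The rows of $Y'$ are distinct except with probability at most $n^2(M^{-1}+2^{1-m})$. Moreover,

$$n'/2-k=(nc_m-d)/2\ge(\varepsilon-o(1))\sqrt{n\log m/2}.$$

By Hoeffding's inequality, $\mathbb P[Y'\in\mathcal B_Q]\le m^{-\varepsilon^2+o(1)}$. This gives the second bound.

**Model (G).** Draw $\beta\sim\mathcal N(0,I_{m-1})$. Under $Q$, the first coordinate is $z\sim\mathcal N(0,1)$, and the rest is $(1-z)\beta$ plus independent standard Gaussian noise.

For a matrix $A$ with first column $v$ and remaining columns $A_{-1}$, put

$$I(v)=1+\|\mathbf 1-v\|^2,\qquad\hat\beta(A)=A_{-1}^\top(\mathbf 1-v)/I(v).$$

Given $Y$, the vector $\beta$ is Gaussian with mean $\hat\beta(Y)$ and covariance $I_{m-1}/I(y_1)$. The same holds with $Y'$ in place of $Y$.

The event $\big|\|y_1\|^2-n\big|\le3\sqrt n$ is independent of $\mathcal E$. By Chebyshev's inequality it has probability at least $7/9$. On its intersection with $\mathcal E$,

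$$I(y_1)\le k:=2n+1+3\sqrt n-2c_m\sqrt{n(n-3\sqrt n)}=2n-(2+o(1))\sqrt{2n\log m}.$$

Define

$$\mathcal B_Q=\Big\{A:\|\hat\beta(A)-\beta\|^2\ge\frac{m-1}{k+\sqrt n}\Big\}.$$

A Gaussian law gives a ball of fixed radius the most mass when the ball is centered at its mean. So on this intersection, given $Y$ and any $D\ne\varnothing$, the probability that $D\in\mathcal B_Q$ is at least

$$\mathbb P\big[\chi^2_{m-1}\ge(m-1)k/(k+\sqrt n)\big].$$

This tends to one, because $m\ge n^2$. Since $(7/9)(3/4)>1/2$, the first bound in (10) follows.

For the second bound, condition on a column $y_1'$ with $I(y_1')\ge k+2\sqrt n$. Then $Y'\in\mathcal B_Q$ has probability at most

$$\mathbb P\Big[\chi^2_{m-1}\ge(m-1)\Big(1+\frac1{3\sqrt n}\Big)\Big]\le e^{-c_0\sqrt m},$$

for an absolute constant $c_0>0$.

It remains to bound $\mathbb P[I(y_1')<k+2\sqrt n]$. The variable $\|\mathbf 1-y_1'\|^2$ is a sum of $n'$ independent non-negative terms with mean $2$ and second moment $10$. The inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives

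$$\mathbb P\big[\|\mathbf 1-y_1'\|^2\le2n'-x\big]\le e^{-x^2/(20n)}.$$

Take $x=2n'-k-2\sqrt n$, which is at least $(2\varepsilon-o(1))\sqrt{2n\log m}$. The resulting bound is $m^{-2\varepsilon^2/5+o(1)}$, and (10) follows. ∎
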